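\documentclass{amsart}

\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,pifont,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\CCC}{\mathscr C}
\newcommand{\DDD}{\mathscr D}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Ind}{\mathbf 1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
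\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. (#2)}}

\title[A short proof for the Boltzmann equation with Maxwell reflection]{A short proof of well-posedness and decay for the Boltzmann equation on smooth and cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of R.~Medina. For small Knudsen number, the hard sphere Boltzmann equation with Maxwell boundary conditions is globally well posed near equilibrium, and relaxes at a rate independent of the Knudsen number, in $C^2$ domains and in cylinders with diffusive bases and a specular lateral surface. One argument covers both geometries and all polynomial, stretched exponential and inverse gaussian weights of that theorem. It needs no elliptic regularity, no iterated Duhamel formula and no derivative of the billiard flow. All constants are constructive.
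\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a gas of hard spheres in a bounded container, close to equilibrium and with a small mean free path. The wall reflects particles partly specularly and partly diffusively. R.~Medina \cite[Theorem 1.1]{Med25} proved global well-posedness and exponential relaxation for two kinds of containers: $C^2$ domains, and cylinders whose bases are diffusive and whose lateral surface is specular.

We prove the whole of that theorem by a much shorter route. The proof remains within the $L^2$--$L^\infty$ framework of \cite{Guo10} and keeps the single-bounce observation of \cite{GJZ}, but it uses no result from these papers or from \cite{Med25}. The three classical facts that we take for granted are listed in Subsection~\ref{ssec:notation}.

\subsection{Framework}
Let $\Omega\subset\R^3$ be bounded, open and connected, with $|\Omega|=1$ and outward normal $n=n(x)$, and let $\OO:=\Omega\times\R^3$. For $\eps\in(0,1)$ the density $F(\tau,x,v)$ obeys
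\begin{equation}\label{eq:BE}
\eps\partial_\tau F+v\cdot\nabla_xF=\eps^{-1}\QQ(F,F)\quad\text{in }\UU:=(0,\infty)\times\OO .
\end{equation}
The \emph{collision operator} is $\QQ(g_1,g_2):=\QQ^+(g_1,g_2)-\frac12(g_1\nu[g_2]+g_2\nu[g_1])$, where
\begin{gather*}
\QQ^+(g_1,g_2)(v):=\frac12\int_{\R^3}\int_{\mathbb S^2}\BB\,\big[g_1(v')g_2(v'_*)+g_2(v')g_1(v'_*)\big]\,\d\sigma\,\d v_*,\\
\nu[g](v):=2\pi\int_{\R^3}|v-u|\,g(u)\,\d u .
\end{gather*}
Here $\BB:=|(v-v_*)\cdot\sigma|$, $v':=v-((v-v_*)\cdot\sigma)\sigma$ and $v'_*:=v+v_*-v'$. The equilibrium is $\MM(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$.

Let $\Sigma_\pm:=\{(x,v)\in\partial\Omega\times\R^3:\pm n\cdot v>0\}$ and $\Gamma_\pm:=(0,\infty)\times\Sigma_\pm$, and let $\gamma_\pm$ be the traces on $\Gamma_\pm$. Given a measurable \emph{accommodation coefficient} $\iota:\partial\Omega\to[0,1]$, the \emph{Maxwell boundary condition} is
\begin{equation}\label{eq:BC}
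\gamma_-F=\RRR\gamma_+F:=(1-\iota)\SSS\gamma_+F+\iota\,\DDD\gamma_+F\quad\text{on }\Gamma_-,
\end{equation}
where, with $\MMM:=\sqrt{2\pi}\,\MM$,
\[
\SSS g(v):=g(v-2(n\cdot v)n),\qquad \DDD g:=\MMM\,\widetilde g,\qquad \widetilde g:=\int_{\R^3}g(u)(n\cdot u)_+\,\d u .
\]
Note that $\widetilde\MMM=1$. One of the following two assumptions is in force throughout the paper.
\begin{enumerate}[leftmargin=1.1cm]
\item[(H1)] The boundary $\partial\Omega$ is of class $C^2$, and $\iota\ge\iota_0>0$ on some nonempty relatively open set $\Lambda\subset\partial\Omega$.
\item[(H2)] $\Omega=(-L,L)\times\Omega_0$ for a disc $\Omega_0\subset\R^2$, and $\iota=\Ind_\Lambda$, where $\Lambda:=\{\pm L\}\times\Omega_0$ is the union of the bases. In this case we set $\iota_0:=1$.
\end{enumerate}
The initial condition is
\begin{equation}\label{eq:IC}
F|_{\tau=0}=F_0,\qquad\text{with}\quad\lla F_0\rra:=\int_\OO F_0\,\d x\,\d v=1 .
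\end{equation}

\subsection{Main result and discussion}
Write $\la v\ra:=(1+|v|^2)^{1/2}$. A weight $\omega$ is \emph{admissible} if it is one of the following:
\begin{itemize}[leftmargin=*]
\item \emph{polynomial:} $\omega=\la v\ra^q$ with $q>6$;
\item \emph{stretched exponential:} $\omega=e^{\zeta|v|^s}$ with $0<s<2$ and $\zeta>0$;
\item \emph{inverse gaussian:} $\omega=e^{\zeta|v|^2}$ with $0<\zeta<1/2$.
\end{itemize}
As in \cite{Med25}, an inverse gaussian weight with $\zeta>1/4$ is called \emph{strongly confining}. The norm of $L^\infty_\omega$ is $\|g\|_\omega:=\|\omega g\|_{L^\infty}$.

\begin{theo}\label{theo:main}
Assume \textup{(H1)} or \textup{(H2)}. There is a constructive $\theta>0$, depending only on $\Omega$, $\Lambda$ and $\iota_0$, and for each admissible weight $\omega$ there are constructive $\eps_0,c_0\in(0,1)$, with the following property. Let $\eps\in(0,\eps_0)$ and $\eta(\eps):=c_0\eps^{7/2}$. If
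\[
\|F_0-\MM\|_\omega\le\eta(\eps)^2,
\]
then \eqref{eq:BE}--\eqref{eq:BC}--\eqref{eq:IC} has exactly one distributional solution $F\in L^\infty_\omega(\UU)$, and
\[
\|F_\tau-\MM\|_\omega\le\eta(\eps)\,e^{-\theta\tau}\qquad\forall\tau\ge0 .
\]
\end{theo}

\begin{rem}
Theorem~\ref{theo:main} contains \cite[Theorem 1.1]{Med25}. In the smooth case that theorem assumes in addition that $\iota$ is continuous, that $\Lambda=\partial\Omega$, and that the distance to the boundary is $W^{3,\infty}$. Its polynomial weights have degree above a threshold $q^\star_\iota$, which exceeds $30$. Uniqueness is proved here in all of $L^\infty_\omega(\UU)$, with no smallness or sign condition on the competing solution.
\end{rem}

The near-equilibrium theory in bounded domains rests on the $L^2$--$L^\infty$ method of Y.~Guo \cite{Guo10}. For specular reflection he required an analytic convex boundary. C.~Kim and D.~Lee later treated $C^3$ convex domains \cite{KL1} and some non-convex cylinders \cite{KL2}. Weights weaker than gaussian were reached on the torus by M.~P.~Gualdani, S.~Mischler and C.~Mouhot \cite{GMM}, and in domains by M.~Briant \cite{Bri}.

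For the Maxwell condition, M.~Briant and Y.~Guo \cite{BG} treated a constant $\iota>\sqrt{2/3}$. The linear $L^2$ decay for general $\iota$ in smooth domains is due to A.~Bernou, K.~Carrapatoso, S.~Mischler and I.~Tristani \cite{BCMT}. Y.~Guo, J.~Jung and F.~Zhou \cite{GJZ} introduced the \emph{stretching method}, which rests on the fact that for small $\eps$ a non-grazing trajectory bounces at most once during a bounded number of mean free times.

The closest work is of course \cite{Med25}, which contains the only earlier proof of the theorem known to us. Its sequel \cite{Med26}, on non-isothermal walls, builds on the same estimates. Our proof is simpler in four ways.
\begin{itemize}[leftmargin=*]
\item The $L^2$ decay in \cite{Med25} uses the theory of \cite{BCMT}, together with $H^2$ estimates for Poisson and Lam\'e problems in the cylinder. We prove it from scratch with one lemma, in which the edges play no role.
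\item The $L^\infty$ estimate in \cite{Med25} iterates Duhamel's formula and distinguishes the possible sequences of reflections, separately for each geometry. We apply Duhamel's formula once, for both geometries and all weights.
\item Linear solutions are constructed in \cite{Med25} through renormalized solutions, damped reflections and weak limits, and the weaker weights require a second analysis of trajectories. We replace all of this by one explicit supersolution.
\item For the weaker weights \cite{Med25} solves a coupled nonlinear system. Here a single contraction serves for every weight.
\end{itemize}
As in \cite{Med25}, the size of the data shrinks with $\eps$, and we make no claim about the hydrodynamic limit itself.

\subsection{Transformation of the problem}
We rescale time and leave the domain fixed. Set
\[
f(t,x,v):=F(\eps^2t,x,v)-\MM(v),\qquad D_\eps:=\partial_t+\eps\,v\cdot\nabla_x .
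\]
The linearized operator is $\CCC f:=2\QQ(\MM,f)=Kf-\nu f$, where
\[
Kf:=2\QQ^+(\MM,f)-\MM\nu[f],\qquad \nu:=\nu[\MM].
\]
By convexity, $2\pi\max(1,|v|)\le\nu(v)\le2\pi(|v|+2)$. We shall work with the linear problem
\begin{equation}\label{eq:lin}
D_\eps f+\nu f=Kf+g\ \text{ in }\UU,\qquad\gamma_-f=\RRR\gamma_+f\ \text{ on }\Gamma_-,\qquad f|_{t=0}=f_0 .
\end{equation}
Let $\UU_T:=(0,T)\times\OO$. Given a weight $\omega$, we always assume that $f_0\in L^\infty_\omega(\OO)$ and that $g/\nu\in L^\infty_\omega(\UU_T)$ for all $T<\infty$. A \emph{solution} is a function that lies in $L^\infty_\omega(\UU_T)$ for all $T<\infty$, satisfies the equation in the sense of distributions, and whose traces satisfy the other two conditions. By Green's formula, this is the same as the weak formulation with test functions in $C_c^\infty(\overline\UU)$. Collisions and reflections conserve mass, so
\begin{equation}\label{eq:mass}
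\frac{\d}{\d t}\lla f_t\rra=\lla g_t\rra .
\end{equation}
In these variables Theorem~\ref{theo:main} takes the following form.

\begin{theo}\label{theo:rescaled}
With constants as in Theorem~\ref{theo:main}, let $\eps<\eps_0$, $\lla f_0\rra=0$ and $\|f_0\|_\omega\le\eta(\eps)^2$. Then \eqref{eq:lin} with $g=\QQ(f,f)$ has exactly one solution $f\in L^\infty_\omega(\UU)$, and $\|f_t\|_\omega\le\eta(\eps)e^{-\theta\eps^2t}$ for all $t\ge0$.
\end{theo}

\subsection{Strategy for the proof of the main result}
There are four steps. We describe each one together with the ideas it borrows.

\medskip\noindent\ding{172} \emph{Decay in $L^2$.}
The macroscopic equations of Y.~Guo \cite{Guo03} control all third derivatives, in time and space, of the hydrodynamic fields. By Ne\v cas' inequality these fields are therefore close to polynomials. The boundary condition is needed only to exclude a nonzero polynomial, which is a finite-dimensional problem. This imitates the proof of Korn's inequality in \cite{DL}, and the algebra is that of the classification of Maxwellian solutions of free transport, see \cite{Des,CDHMMS}. Negative Sobolev norms on a time slab were used for hypocoercivity with one conservation law in \cite{AAMN,DHHM}. Our test function at the wall is of the type used in \cite{EGKM,BCMT}.

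\medskip\noindent\ding{173} \emph{From $L^2$ to $L^\infty$.}
We follow \cite{Guo10,GJZ}, but we estimate the velocity average $\int\la v\ra|f|\,\d v$ in place of $f$. The velocity is then an integration variable from the start, so no iteration is needed, and the same inequality bounds the flux at the wall. An elementary two-point estimate replaces the Jacobian of the reflected flow.

\medskip\noindent\ding{174} \emph{A supersolution.}
Adding to $1/\omega$ a Maxwellian that is tilted towards incoming velocities gives a supersolution of the boundary condition. It yields existence by monotone iteration and it controls large velocities. It is a pointwise counterpart of the weights twisted by $n\cdot v$ that are used for integral estimates in \cite{CM,CGMM}.

\medskip\noindent\ding{175} \emph{Conclusion.}
The splitting of \cite{GMM,BG}, applied only to the linear equation, makes \ding{172} available for data without gaussian tails. We obtain linear decay in $L^\infty_\omega$ and finish by contraction.

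\subsection{Organisation of the paper}
Steps \ding{172}--\ding{175} occupy Sections~\ref{sec:hypo}--\ref{sec:proof}, in that order. The pointwise bounds on the collision operator are gathered in Lemma~\ref{lem:K}, whose proof is independent of the rest of the paper.

\subsection{Notation and classical facts}\label{ssec:notation}
Constants $C$, and those implied by $\lesssim$, may depend on $\Omega,\Lambda,\iota_0$ and the weight. They never depend on $\eps$ or $T$. We put $h:=1/\omega$. For every admissible weight,
\[
h\lesssim\la v\ra^{-6},\qquad\MM\omega\in L^1(\R^3),\qquad\MM=o(h)\ \text{ as }|v|\to\infty .
\]
Let $\HH:=L^2(\OO;\MM^{-1}\d x\,\d v)$. Let $\Pi$ be the orthogonal projection of $L^2(\MM^{-1}\d v)$ onto the span of $\MM$, $v_i\MM$ and $|v|^2\MM$, and let $f^\perp:=f-\Pi f$.

We fix a vector field $N\in C^1(\overline\Omega)$ with $|N|\le1$. Under (H1) it is an extension of $n$, and under (H2) it is $N(x):=(x_1/L,0,0)$. In both cases $N=n$ on $\Lambda$, and at almost every point of $\partial\Omega$
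\begin{equation}\label{eq:N}
\text{either}\quad N=n,\qquad\text{or}\quad\iota=0\ \text{ and }\ N\cdot n=0 .
\end{equation}

Apart from the elementary symmetries of a collision, we use three facts without proof.
\begin{enumerate}[leftmargin=1.1cm]
\item[(F1)] \emph{Spectral gap} \cite[Chapter 7]{CIP}, \cite{BM}. On $L^2(\MM^{-1}\d v)$ the operator $K$ is bounded, $\CCC\Pi=0$, and $\la-\CCC g,g\ra\ge\kappa_0\|g^\perp\|^2$ with an explicit $\kappa_0>0$.

\item[(F2)] \emph{Traces} \cite{BP,Mis}. Let $f$ and $\nu^{-1}D_\eps f$ belong to $L^\infty_\omega(\UU_T)$. Then $f$ is Lipschitz on the segments that almost every line $t\mapsto(t,x+\eps tv,v)$ spends in $\UU_T$. The traces $\gamma_\pm f$, and $f_t$ for each $t$, are the limits along these lines, so they inherit any bound $|f|\le\Phi$ with $\Phi$ continuous. Green's formula holds for $f$, $|f|$ and $f^2$. The lines that graze the boundary, meet an edge, or meet a given null subset of $\Gamma_\pm$ form a null set.

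\item[(F3)] \emph{Ne\v cas' inequality} \cite{AG}. Let $Z$ be a bounded connected Lipschitz domain and $k\ge0$ an integer. For each $w\in H^{-k}(Z)$ there is a constant $\bar w$ such that
\[
\|w-\bar w\|_{H^{-k}(Z)}\le C_{Z,k}\|\nabla w\|_{H^{-k-1}(Z)} .
\]
This is dual to the bound $H^k_0\to H^{k+1}_0$ for Bogovski\u\i's explicit right inverse of the divergence \cite{BS}, so $C_{Z,k}$ is constructive.
\end{enumerate}

\section{Hypocoercivity}\label{sec:hypo}

The goal of this section is the following decay estimate. Its constants do not depend on the weight, which serves only to make all integrals converge.

\begin{theo}\label{theo:hypo}
There are constructive $\theta,C>0$, depending only on $\Omega$, $\Lambda$ and $\iota_0$, such that the following holds for all $\eps\in(0,1)$. If $f$ solves \eqref{eq:lin} for a strongly confining weight, with $g=0$ and $\lla f_0\rra=0$, then
\[
\|f_t\|_\HH\le Ce^{-2\theta\eps^2t}\|f_0\|_\HH\qquad\forall t\ge0 .
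\]
\end{theo}

\subsection{An inequality on a time slab}
Let $Z:=(0,1)\times\Omega$, which is a Lipschitz domain, and let $D:=\partial_t+v\cdot\nabla_x$. In this section $\|\cdot\|$ is the norm of $L^2(0,1;\HH)$, and
\[
|f|_\partial^2:=\int_0^1\!\!\int_{\Sigma_+}\iota\,|(I-\DDD)\gamma_+f|^2\MM^{-1}\,n\cdot v,\qquad
\EE(f):=\|f^\perp\|+\|\nu^{-1}Df\|+|f|_\partial .
\]

\begin{lem}\label{lem:slab}
Let $f$ and $\nu^{-1}Df$ belong to $L^\infty_\omega(\UU_1)$ for a strongly confining $\omega$. If $\gamma_-f=\RRR\gamma_+f$ and $\lla f_t\rra=0$ for all $t$, then $\|f\|\le C\EE(f)$, where $C$ depends only on $\Omega$, $\Lambda$ and $\iota_0$.
\end{lem}

\begin{proof}
Write $\EE=\EE(f)$, $\Pi f=(a+b\cdot v+c|v|^2)\MM$ and $U=(a,b,c)$.

\step{1}{Macroscopic equations}
With $\nabla^sb$ the symmetric gradient in $x$, we have
\begin{equation}\label{eq:macro}
\MM^{-1}D\Pi f=\partial_ta+(\partial_tb+\nabla_xa)\cdot v+(\nabla^sb+\partial_tc\,I):v\otimes v+|v|^2v\cdot\nabla_xc .
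\end{equation}
Let $\cA U:=(\partial_ta,\ \partial_tb+\nabla_xa,\ \nabla^sb+\partial_tc\,I,\ \nabla_xc)$ be the list of coefficients. The thirteen polynomials $1$, $v_i$, $v_iv_j$ ($i\le j$), $|v|^2v_i$ are linearly independent, so they have a dual family of polynomials in $L^2(\MM\,\d v)$. Integrating $D\Pi f=Df-Df^\perp$ in $v$ against this family gives
\begin{equation}\label{eq:AU}
\|\cA U\|_{H^{-1}(Z)}\lesssim\EE .
\end{equation}

\step{2}{Approximation by polynomials}
We compute with derivatives of $U$ of order $k$, and write $\equiv$ for equality modulo linear combinations of derivatives of $\cA U$ of order $k-1$. Since $\nabla_xc\equiv0$, we have $\partial_l\nabla^sb\equiv0$, and hence
\[
\partial_i\partial_jb_l=\partial_i(\nabla^sb)_{jl}+\partial_j(\nabla^sb)_{il}-\partial_l(\nabla^sb)_{ij}\equiv0 .
\]
Also $\partial_t^2b\equiv-\nabla_x\partial_ta\equiv0$. A third derivative contains two space derivatives or two time derivatives, so all third derivatives of $b$ are $\equiv0$. The same is then true of $a$ and $c$, because
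\[
\partial_ta\equiv0,\qquad\nabla_xa\equiv-\partial_tb,\qquad\nabla_xc\equiv0,\qquad\partial_tc\equiv-\partial_1b_1 .
\]
By \eqref{eq:AU} it follows that $\|\nabla_{t,x}^3U\|_{H^{-3}(Z)}\lesssim\EE$.

Apply (F3) with $k=2,1,0$ in turn to the derivatives of order $k$, subtracting each time a homogeneous polynomial of degree $k$. This produces a polynomial $\bar U=(\bar a,\bar b,\bar c)$ in $(t,x)$, of degree at most two, with $\|U-\bar U\|_{L^2(Z)}\lesssim\EE$. Then $\|\cA\bar U\|_{H^{-1}(Z)}\lesssim\EE$ by \eqref{eq:AU}, and on affine functions the norms of $H^{-1}(Z)$ and $L^2(Z)$ are equivalent. Since $f$ has zero mass, $p:=(\bar a+\bar b\cdot v+\bar c|v|^2)\MM$ satisfies
\begin{equation}\label{eq:p}
\|f-p\|+\|\cA\bar U\|_{L^2(Z)}+\|Dp\|+\Big|\int_Z(\bar a+3\bar c)\Big|\lesssim\EE .
\end{equation}

\step{3}{The diffusive part of the wall}
Fix $0\le\varphi\in C_c^\infty((0,1)\times\R^3)$ that vanishes on $(0,1)\times(\partial\Omega\setminus\Lambda)$ and is positive somewhere on $(0,1)\times\Lambda$. Put
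\[
P:=\bar b\cdot v+\bar c\,(|v|^2-5),\qquad\psi:=\varphi\,(N\cdot v)\,P .
\]
On the boundary $\psi=\varphi\,(n\cdot v)P$. The gaussian moments give
\begin{equation}\label{eq:moments}
\int(n\cdot v)^2P\MM\,\d v=0,\qquad\int(n\cdot v)^2P^2\MM\,\d v=|\bar b|^2+2(n\cdot\bar b)^2+10\,\bar c^{\,2}.
\end{equation}
Let $\int_\partial$ denote integration over $(0,1)\times\partial\Omega\times\R^3$ with the signed density $n\cdot v$. By the first identity, $\int_\partial f\psi=\int_\partial(f-\DDD\gamma_+f)\psi$. The function $f-\DDD\gamma_+f$ equals $(I-\DDD)\gamma_+f$ on $\Sigma_+$ and $(1-\iota)\SSS(I-\DDD)\gamma_+f$ on $\Sigma_-$. As $\iota\ge\iota_0$ wherever $\varphi\ne0$, we get
\[
\Big|\int_\partial f\psi\Big|\lesssim\EE\,\|\bar U\|_{L^2(Z)} .
\]
Green's formula and \eqref{eq:p} give
\[
\Big|\int_\partial(f-p)\psi\Big|=\Big|\int_{Z\times\R^3}(f-p)D\psi+\psi\,D(f-p)\Big|\lesssim\EE\,\|\bar U\|_{L^2(Z)} .
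\]
Finally $p=(\bar a+5\bar c+P)\MM$, so \eqref{eq:moments} yields
\begin{equation}\label{eq:wall}
\int_0^1\!\!\int_{\Lambda}\varphi\,(|\bar b|^2+\bar c^{\,2})\le\int_\partial p\,\psi\lesssim\EE\,\|\bar U\|_{L^2(Z)} .
\end{equation}

\step{4}{Linear algebra}
On polynomials $\bar U$ of degree at most two, consider the quadratic form
\[
\NN(\bar U):=\|\cA\bar U\|_{L^2(Z)}^2+\int_0^1\!\!\int_{\Lambda}\varphi\,(|\bar b|^2+\bar c^{\,2})+\Big(\int_Z(\bar a+3\bar c)\Big)^2 .
\]
Suppose that $\NN(\bar U)=0$. Then $\bar c$ depends only on $t$ and vanishes on an interval, so $\bar c=0$. Hence $\nabla^s\bar b=0$, that is, $\bar b=b_0(t)+\xi(t)\times x$. The zeros of a nontrivial field of this form lie on a line, whereas $\bar b(t,\cdot)$ vanishes on a piece of surface for an interval of times. So the polynomial $\bar b$ is zero. Then $\bar a$ is constant, and the last term of $\NN$ forces $\bar a=0$.

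Thus $\NN$ is positive definite: $\|\bar U\|_{L^2(Z)}^2\le C\NN(\bar U)$, where $1/C$ is the least eigenvalue of an explicit finite matrix. By \eqref{eq:p} and \eqref{eq:wall}, $\NN(\bar U)\lesssim\EE^2+\EE\|\bar U\|_{L^2(Z)}$. Therefore $\|\bar U\|_{L^2(Z)}\lesssim\EE$, and $\|f\|\le\|f-p\|+\|p\|\lesssim\EE$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:hypo}}
At each boundary point, $\DDD$ is the orthogonal projection onto $\R\MM$ in $L^2(\MM^{-1}(n\cdot v)_+\d v)$, and $\SSS\gamma_-f=\DDD\gamma_+f+(1-\iota)(I-\DDD)\gamma_+f$. Since $1-(1-\iota)^2\ge\iota$, Green's formula and (F1) show that any solution of \eqref{eq:lin} for a strongly confining weight satisfies
\begin{equation}\label{eq:energy}
\frac{\d}{\d t}\|f_t\|_\HH^2+2\kappa_0\|f_t^\perp\|_\HH^2+\eps\int_{\Sigma_+}\iota\,|(I-\DDD)\gamma_+f_t|^2\MM^{-1}\,n\cdot v\le2\|f_t\|_\HH\|g_t\|_\HH .
\end{equation}
Now let $g=0$, so that $\|f_t\|_\HH$ is nonincreasing, and put $\phi_t:=f_{t/\eps}$. Then $D\phi=\eps^{-1}\CCC\phi^\perp$, so $\EE(\phi)\lesssim\eps^{-1}\|\phi^\perp\|+|\phi|_\partial$ by (F1). By \eqref{eq:energy}, \eqref{eq:mass} and Lemma~\ref{lem:slab},
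\[
\|\phi_0\|_\HH^2-\|\phi_1\|_\HH^2\ge2\kappa_0\eps^{-1}\|\phi^\perp\|^2+|\phi|_\partial^2\gtrsim\eps\,\EE(\phi)^2\gtrsim\eps\|\phi\|^2\ge\eps\|\phi_1\|_\HH^2 .
\]
So over each time interval of length $1/\eps$, the quantity $\|f_t\|_\HH^2$ is divided by at least $1+c_1\eps\ge(1+c_1)^\eps$, for some constant $c_1>0$. The theorem follows with $\theta:=\frac14\log(1+c_1)$ and $C:=e^{2\theta}$. \qed

\section{Stretching method in smooth and cylindrical domains}\label{sec:stretch}

Let $\rho[f]:=\int_{\R^3}\la v\ra|f|\,\d v$. In this section we bound $Kf$ pointwise by the $L^2$ norm of this velocity average.

\begin{prop}\label{prop:average}
Let $\omega$ be admissible and $\delta>0$. There are $\eps_\delta,C_\delta>0$ such that for $\eps<\eps_\delta$, $\lambda\in[0,1]$ and $T<\infty$, every solution of \eqref{eq:lin} satisfies
\[
\|e^{\lambda t}Kf\|_{L^\infty(\UU_T)}\le\delta I_\infty+C_\delta\big(I_0+\eps^{-3/2}I_2\big),
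\]
where, with all suprema taken over $t<T$,
\[
I_\infty:=\|e^{\lambda t}f\|_\omega,\qquad I_0:=\|f_0\|_\omega+\|e^{\lambda t}g/\nu\|_\omega,\qquad I_2:=\operatorname*{ess\,sup}_t\,e^{\lambda t}\|\rho[f_t]\|_{L^2(\Omega)} .
\]
\end{prop}

\subsection{Stretching lemma}
Let $\Omega':=\Omega$ under (H1) and $\Omega':=\R\times\Omega_0$ under (H2). In this subsection $n$ is the normal to $\partial\Omega'$. In both cases there is $\kappa>0$ such that
\begin{equation}\label{eq:curv}
|n(y)-n(y')|\le\kappa|y-y'|,\qquad|n(y)\cdot(y-y')|\le\kappa|y-y'|^2\qquad\forall y,y'\in\partial\Omega' .
\end{equation}
Let $m\ge1$. For $x\in\overline{\Omega'}$ choose a nearest point $\bar x\in\partial\Omega'$ and define the set of \emph{good velocities}
\[
G_x:=\{v:\ |v|\le m,\ |n(\bar x)\cdot v|\ge2/m\} .
\]
If $x\in\partial\Omega'$, we keep in $G_x$ only the outgoing velocities. Let $(X_s(v),V_s(v))$ be the backward specular trajectory in $\Omega'$. It starts from $(x,v)$, moves according to $\dot X_s=-\eps V_s$, and is reflected specularly at $\partial\Omega'$.

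\begin{lem}\label{lem:stretch}
Assume $64\kappa\eps m^4\le1$. For $v\in G_x$, the trajectory touches $\partial\Omega'$ at most once during $0\le s\le m$, counting its starting point. Moreover, for $0<s\le m$ and every Borel function $\phi\ge0$,
\begin{equation}\label{eq:spread}
\int_{G_x}\phi(X_s(v))\,\d v\le9\,(\eps s)^{-3}\int_{\R^3}\phi .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. (A single bounce)}
Suppose that the trajectory touches the boundary. Then $\bar x$ and all contact points lie within $\eps m^2$ of $x$, so the normals at these points differ by at most $2\kappa\eps m^2\le1/(32m^2)$. At the first contact $y$ we therefore have $|n(y)\cdot v|\ge1/m$, and the trajectory leaves $y$ with $n(y)\cdot V\ge1/m$. At a next contact $y'$ we would have $n(y')\cdot V>0$. This is impossible, since a point that arrives from inside in the direction $-V$ has $n(y')\cdot V\le0$.

\step{2}{Reflected rays separate}
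Fix $s$. Let $v_1,v_2\in G_x$ be reflected at times $s_i\in(0,s)$, at the points $y_i=x-\eps s_iv_i$ with normals $n_i$. Put $z_i:=x-\eps sv_i$. Then $X_s(v_i)=R_i(z_i)$, where
\[
R_i(z):=z-2\,(n_i\cdot(z-y_i))\,n_i
\]
is the reflection in the tangent plane at $y_i$. We have
\[
y_1-y_2=\eps(s_2-s_1)v_1+\frac{s_2}s(z_1-z_2).
\]
Taking the scalar product with $n_1$ and using \eqref{eq:curv} gives $\eps|s_2-s_1|\le m(\kappa|y_1-y_2|^2+|z_1-z_2|)$. Inserting this into the same identity,
\[
|y_1-y_2|\le\kappa m^2|y_1-y_2|^2+2m^2|z_1-z_2| .
\]
Since $|y_1-y_2|\le2\eps m^2$, the quadratic term can be absorbed, and $|y_1-y_2|\le4m^2|z_1-z_2|$. Using \eqref{eq:curv} again, together with $|z_2-y_2|\le\eps m^2$, we find
\begin{align*}
|R_1(z_2)-R_2(z_2)|&\le2|n_1\cdot(y_1-y_2)|+4|n_1-n_2|\,|z_2-y_2|\\
&\le8\kappa\eps m^2|y_1-y_2|\le\tfrac12|z_1-z_2| .
\end{align*}
As $R_1$ is an isometry, $|X_s(v_1)-X_s(v_2)|\ge\frac12|z_1-z_2|=\frac12\eps s|v_1-v_2|$.

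On the reflected velocities, $X_s$ thus has an inverse with Lipschitz constant $2/(\eps s)$, and this inverse multiplies volumes by at most $8(\eps s)^{-3}$. On the remaining velocities $X_s(v)=x-\eps sv$. Adding the two contributions gives \eqref{eq:spread}.
\end{proof}

\subsection{Estimates on the collision operator}
Bounds of the following kind go back to T.~Carleman \cite{Car}; see also \cite[Sections 4 and 5]{GMM}. We include the proof because it is short and covers all weights together. Put $\overline Kg:=2\QQ^+(\MM,g)+\MM\nu[g]$, so that $|Kg|\le\overline K|g|$ and $\overline K\MM=3\nu\MM$.

\begin{lem}\label{lem:K}
Let $\omega=1/h$ be admissible.
\begin{enumerate}[leftmargin=1.1cm]
\item[\textup{(K1)}] For $0<r\le1$ and all $v$, we have $|Kg(v)|\lesssim r^2\|g\|_{L^\infty}+r^{-1}\rho[g]$. In particular $|Kg|\lesssim\|g\|_\omega$.
\item[\textup{(K2)}] $\limsup_{|v|\to\infty}\overline Kh/(\nu h)<1$.
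\item[\textup{(K3)}] $\|\QQ(g_1,g_2)/\nu\|_\omega\le C_\QQ\|g_1\|_\omega\|g_2\|_\omega$ for some constant $C_\QQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Hard sphere scattering is isotropic. That is, under the measure $\BB\,\d\sigma$, whose mass is $2\pi|v-v_*|$, the point $v'$ is uniformly distributed on the sphere with diameter $[v,v_*]$, and $v'_*$ is its antipode. In particular the two halves of $\QQ^+$ are equal.

\medskip\noindent\emph{Proof of} (K1).
Write $v_*=v+l\sigma+z$ with $l\in\R$ and $z\perp\sigma$. Then $v'=v+l\sigma$, $v'_*=v+z$ and $\BB=|l|$. Taking $u=v'$ as a variable gives Carleman's formula
\begin{equation}\label{eq:carleman}
\QQ^+(g_1,g_2)(v)=2\int_{\R^3}\frac{g_1(u)}{|u-v|}\int_{(u-v)^\perp}g_2(v+z)\,\d z\,\d u .
\end{equation}
The integrals of $\MM$ over planes are bounded, so $|Kg(v)|\lesssim\int(|u-v|^{-1}+\la u\ra)|g(u)|\,\d u$. It remains to split the singular term at $|u-v|=r$.

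\medskip\noindent\emph{A bound for radial functions.}
If $g_1,g_2\ge0$ are radial, then for almost every $v$
\begin{equation}\label{eq:radial}
|v|\,\QQ^+(g_1,g_2)(v)\le\iint_{|u|^2+|u_*|^2\ge|v|^2}\frac{g_1(u)g_2(u_*)}{\max(|u|,|u_*|)}\,\d u\,\d u_* .
\end{equation}
Indeed, after a collision of $u$ and $u_*$ we have $2|u'|^2=|u|^2+|u_*|^2+|u-u_*|\,(u+u_*)\cdot e$, with $e$ uniform on $\mathbb S^2$. So $|u'|^2$ is uniform on a subinterval of $[0,|u|^2+|u_*|^2]$ of length $|u-u_*||u+u_*|$. Exchanging pre- and post-collisional velocities, we get for every $\phi\ge0$
\[
\int\QQ^+(g_1,g_2)\,\phi(|v|^2)\,\d v\le2\pi\iint\frac{g_1(u)g_2(u_*)}{|u+u_*|}\int_0^{|u|^2+|u_*|^2}\phi(E)\,\d E\,\d u\,\d u_* .
\]
Now $\QQ^+(g_1,g_2)$ is radial, $\d v=2\pi|v|\,\d E$ for $E=|v|^2$, and the mean of $|u+u_*|^{-1}$ over the directions of $u_*$ is $1/\max(|u|,|u_*|)$. This proves \eqref{eq:radial}.

For the last two claims write $h(v)=H(|v|^2)$ and $\bar H(E):=\int_E^\infty H$. As $E\to\infty$ we have $\bar H(E)/(EH(E))\to\ell$, where $\ell=2/(q-2)$ for polynomial weights and $\ell=0$ for the others. Also $H(0)=1$ and $\log H$ is convex, so
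\begin{equation}\label{eq:logconvex}
E_*\mapsto H(E_*)/H(E+E_*)\quad\text{is nonincreasing, for each }E\ge0 .
\end{equation}

\medskip\noindent\emph{Proof of} (K2).
Bounding the maximum in \eqref{eq:radial} from below by $|u_*|$, and using $\nu\ge2\pi|v|$, we get
\[
\frac{2\QQ^+(\MM,h)}{\nu h}(v)\le2\int\MM(u)\,\frac{\bar H\big((|v|^2-|u|^2)_+\big)}{|v|^2H(|v|^2)}\,\d u .
\]
By \eqref{eq:logconvex}, $H(E_*)\le\omega(u)H(|u|^2+E_*)$, so the numerator is at most $\omega(u)\bar H(|v|^2)$. The fraction is therefore $\lesssim\omega(u)$ for $|v|\ge1$, and it tends to $\ell$ as $|v|\to\infty$. By dominated convergence the right-hand side tends to $2\ell$, and $2\ell<1$ because $q>6$. The remaining term is $\MM\nu[h]\lesssim\nu\MM=o(\nu h)$.

\medskip\noindent\emph{Proof of} (K3).
Since $\nu[h]\lesssim\nu$, it suffices to show that $\QQ^+(h,h)\lesssim\nu h$. For inverse gaussian weights $\QQ^+(h,h)=h\nu[h]$, by conservation of energy. For the other weights, $k(u):=h(u)^2/H(2|u|^2)$ is integrable. By \eqref{eq:logconvex}, $h(u)h(u_*)\le k(u)H(|u|^2+|u_*|^2)$ whenever $|u|\le|u_*|$. So \eqref{eq:radial} and symmetry give
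\[
|v|\,\QQ^+(h,h)(v)\le4\pi\|k\|_{L^1}\bar H(|v|^2)\lesssim|v|^2h(v)\qquad\text{for }|v|\ge1 .
\]
For $|v|\le1$, the function $\QQ^+(h,h)$ is bounded, by \eqref{eq:carleman}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:average}}
The function $w:=e^{\lambda t}f$ satisfies the boundary condition and
\[
D_\eps w+(\nu-\lambda)w=Kw+e^{\lambda t}g,\qquad\nu-\lambda\ge\nu/2\ge1 .
\]
We take a Borel representative with $|w|\le I_\infty h$ everywhere. Let $\rho:=\rho[w]$, extended by zero outside $\Omega$, and let $J$ be the essential supremum of $\iota|\widetilde{\gamma_+w}|$ on $(0,T)\times\partial\Omega$. Fix $m\ge1$, and let $\eps$ be so small that Lemma~\ref{lem:stretch} applies and, under (H2), that $\eps m^2<2L$. Constants that depend on $m$ are written $C_m$.

\step{1}{Duhamel's formula}
Let either $x\in\Omega$, or $x\in\partial\Omega$ with $\iota(x)>0$. In the second case we consider only outgoing velocities. For $v\in G_x$ we follow $(t-s,X_s,V_s)$ up to the first time $s_*$ at which $s=t$, or $s=m$, or, under (H2), $X_s$ arrives at a base. When the trajectory meets the wall, the specular part of the boundary condition continues it with a factor $1-\iota\le1$, which is zero on a base. The diffusive part contributes at most $\MMM(v)J$.

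If $x\in\Omega$, there is at most one diffusive contribution. Under (H1) this follows from Lemma~\ref{lem:stretch}, and under (H2) it holds because we stop at the bases. If $x\in\partial\Omega$, there is none. Under (H1) this is Lemma~\ref{lem:stretch} again. Under (H2) the axial velocity is constant, and the opposite base is out of reach.

Since $|V_s|=|v|$, we obtain for almost every such $(t,x)$ and almost every such $v$
\begin{equation}\label{eq:duhamel}
|w(t,x,v)|\le(e^{-m}I_\infty+2I_0)\,h(v)+\Ind_{x\in\Omega}\,\MMM(v)J+\int_0^{s_*}|Kw|(t-s,X_s,V_s)\,\d s .
\end{equation}

\step{2}{Integration in velocity}
For $s\le m^{-5}$ we use $|Kw|\lesssim I_\infty$. For larger $s$ we use (K1) with $r=m^{-3}$. The last term of \eqref{eq:duhamel} is then
\[
\lesssim m^{-5}I_\infty+m^3\int_{m^{-5}}^m\Ind_{s<t}\,\rho(t-s,X_s(v))\,\d s .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:spread},
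\[
\int_{G_x}\rho(t-s,X_s(v))\,\d v\le3\,|G_x|^{1/2}(\eps s)^{-3/2}I_2 .
\]
We also have $\int_{G_x}\la v\ra\,\d v\lesssim m^4$. The velocities that are not good lie in $\{|v|>m\}$ or in a slab of width $4/m$, and the integral of $\la v\ra h$ over these sets is $\lesssim1/m$. Multiplying \eqref{eq:duhamel} by $\la v\ra$ and integrating, we arrive at
\[
\int\la v\ra|w(t,x,v)|\,\d v\le B+CJ\,\Ind_{x\in\Omega},\qquad B:=C\Big(\frac{I_\infty}m+I_0\Big)+C_m\eps^{-3/2}I_2 ,
\]
where the integral runs over outgoing velocities if $x\in\partial\Omega$.

\step{3}{Choice of the parameters}
At boundary points the last inequality gives $J\le B$. At interior points it then gives $\rho\lesssim B$. By (K1), $|Kw|\lesssim r^2I_\infty+r^{-1}B$ for every $r\le1$. We choose first $r$ small and then $m$ large, so that the coefficient of $I_\infty$ is at most $\delta$. This fixes $\eps_\delta$ and $C_\delta$. \qed

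\section{Well-posedness of transport equations with Maxwell boundary conditions}\label{sec:wp}

For $R>0$ we write $K=K^<+K^>$, where $K^>f:=\Ind_{|v|>R}\,Kf$. By (K1), the operator $K^<$ is bounded on $L^\infty_\omega$. Besides \eqref{eq:lin} we consider
\begin{equation}\label{eq:high}
D_\eps f+\nu f=K^>f+g,\qquad\gamma_-f=\RRR\gamma_+f,\qquad f|_{t=0}=f_0 .
\end{equation}

\begin{theo}\label{theo:wp}
Let $\omega$ be admissible. There are $R,\eps_1,C_1>0$ and $\beta\in(0,1/3)$ such that for $\eps<\eps_1$ each of the problems \eqref{eq:lin} and \eqref{eq:high} has exactly one solution. For every $\lambda\in(-\infty,\beta]$ and $T<\infty$, the solution of \eqref{eq:high} satisfies on $\UU_T$
\begin{equation}\label{eq:max}
\|e^{\lambda t}f\|_\omega\le C_1\Big(\|f_0\|_\omega+\Big\|\frac{e^{\lambda t}g}{\nu+|\lambda|}\Big\|_\omega\Big).
\end{equation}
\end{theo}

\subsection{A supersolution}
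Define
\[
W(x,v):=h(v)+A\,\MM(v)\Big(2-\frac{N(x)\cdot v}{\la v\ra}\Big),\qquad
A:=\frac{\int h(u)\,(u_1)_+\,\d u}{\int\MM(u)\,(u_1)_+^2\la u\ra^{-1}\,\d u}.
\]

\begin{lem}\label{lem:barrier}
We have $h\le W\le h+3A\MM\lesssim h$ and $|v\cdot\nabla_xW|\le\|\nabla N\|_{L^\infty}\,\nu W$. Moreover $\RRR\gamma_+W\le\gamma_-W$.
\end{lem}

\begin{proof}
The first claim is clear, and the second follows from $A\MM\le W$ and $|v|\le\nu$. For the third we use \eqref{eq:N}. Where $\iota=0$ and $N\cdot n=0$, we have $\RRR W=\SSS W=W$. Where $N=n$, the choice of $A$ gives $\DDD W=2A\MM$, and for incoming $v$ we have $\SSS W\le h+2A\MM\le W$. So both $\DDD W$ and $\SSS W$ are at most $W$ on $\Sigma_-$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:wp}}
By (K2), and since $\overline K\MM=o(\nu h)$, we can fix $\beta\in(0,1/3)$ and $R$ such that
\begin{equation}\label{eq:R}
\overline K(h+3A\MM)\le(1-3\beta)\,\nu h\qquad\text{for }|v|>R .
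\end{equation}
Choose $\eps_1$ with $\eps_1\|\nabla N\|_{L^\infty}\le\beta$. For $\lambda\le\beta$ put $\Phi:=e^{-\lambda t}W$ and $\mu:=(1-\beta)\nu-\lambda$. Then $\mu\ge(1-2\beta)\nu$ and $\mu\ge(\nu+|\lambda|)/6$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:super}
D_\eps\Phi+\nu\Phi\ge\mu\Phi,\qquad\gamma_-\Phi\ge\RRR\gamma_+\Phi .
\end{equation}
We work on $\UU_T$, where $\|f/\Phi\|_{L^\infty}$ is an equivalent norm on $L^\infty_\omega$ for each $\lambda$.

\step{1}{The problem without $K$}
We claim that \eqref{eq:high}, with the term $K^>f$ removed, has exactly one solution, and that
\begin{equation}\label{eq:comparison}
\|f/\Phi\|_{L^\infty}\le\max\big(\|f_0/W\|_{L^\infty},\ \|g/(\mu\Phi)\|_{L^\infty}\big).
\end{equation}
Suppose first that $0\le f_0\le W$ and $0\le g\le\mu\Phi$. Let $f^0:=0$, and let $f^{k+1}$ be obtained by integrating $D_\eps f^{k+1}+\nu f^{k+1}=g$ along straight lines, with initial value $f_0$ and inflow $\RRR\gamma_+f^k$. The operator $\RRR$ preserves order, so \eqref{eq:super} and induction give $0\le f^k\le f^{k+1}\le\Phi$, both in $\UU_T$ and on $\Gamma_+$. By monotone convergence the limit is a solution lying between $0$ and $\Phi$. For general data we treat positive and negative parts separately and subtract, which gives \eqref{eq:comparison}.

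A solution with zero data satisfies $D_\eps|f|\le0$, and $\int_{\Sigma_-}|\RRR\gamma_+f|\,|n\cdot v|\le\int_{\Sigma_+}|\gamma_+f|\,n\cdot v$. By Green's formula $\|f_t\|_{L^1(\OO)}$ is nonincreasing, so $f=0$.

\step{2}{Adding $K$}
If $|f|\le\Phi$, then \eqref{eq:R} gives
\[
|K^>f|\le(1-3\beta)\,\nu\Phi\le\frac{1-3\beta}{1-2\beta}\,\mu\Phi .
\]
By \eqref{eq:comparison}, the map sending $f$ to the solution of Step~1 with source $K^>f+g$ is a contraction, with a ratio independent of $\lambda$, $\eps$ and $T$. This solves \eqref{eq:high} uniquely and proves \eqref{eq:max}.

Next, $\|e^{\lambda t}K^<f/(\nu+|\lambda|)\|_\omega\lesssim|\lambda|^{-1}\|e^{\lambda t}f\|_\omega$. By \eqref{eq:max} with $\lambda$ large and negative, the map sending $f$ to the solution of \eqref{eq:high} with source $K^<f+g$ is also a contraction. This solves \eqref{eq:lin} uniquely on each $\UU_T$. \qed

\section{Proof of Theorem~\ref{theo:rescaled}}\label{sec:proof}

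From now on $\theta$ is the constant of Theorem~\ref{theo:hypo} and $\lambda:=\theta\eps^2$. The three previous sections combine into the following linear estimate.

\begin{prop}\label{prop:decay}
Let $\omega$ be admissible. There are $\eps_2,C_2>0$ such that, if $\eps<\eps_2$, $\lla f_0\rra=0$ and $\lla g_t\rra=0$ for almost every $t$, the solution of \eqref{eq:lin} satisfies on $\UU$
\[
\|e^{\lambda t}f\|_\omega\le C_2\,\eps^{-7/2}\big(\|f_0\|_\omega+\|e^{\lambda t}g/\nu\|_\omega\big).
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:decay}}
Fix a strongly confining weight $\omega_1\gtrsim\omega$. Take $\eps$ so small that Theorem~\ref{theo:wp} applies to both $\omega$ and $\omega_1$, and that $\lambda\le\beta$. Here $R$ and $\beta$ are those of the weight $\omega$. Fix $T<\infty$, and let $I_0,I_2,I_\infty$ be as in Proposition~\ref{prop:average}.

\step{1}{The bound on $I_2$}
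Let $f_1$ solve \eqref{eq:high} with data $f_0$ and $g$. By \eqref{eq:max}, $\|e^{\lambda t}f_1\|_\omega\lesssim I_0$. The function $K^<f_1$ is supported in $\{|v|\le R\}$, so $\|e^{\lambda t}K^<f_1\|_{\omega_1}\lesssim I_0$. Let $f_2$ solve \eqref{eq:lin} for the weight $\omega_1$, with source $K^<f_1$ and zero initial value. By uniqueness, $f=f_1+f_2$. By \eqref{eq:mass}, $\lla f_2\rra=-\lla f_1\rra$ at all times.

The function $\hat f:=f_2-\lla f_2\rra\MM$ solves \eqref{eq:lin} with zero initial value and with the massless source $\hat g:=K^<f_1-\lla K^<f_1\rra\MM$. Theorem~\ref{theo:hypo} and Duhamel's principle give
\[
\|\hat f_t\|_\HH\lesssim\int_0^te^{-2\lambda(t-s)}\|\hat g_s\|_\HH\,\d s\lesssim\lambda^{-1}e^{-\lambda t}I_0 .
\]
To justify the first inequality, cut $\hat g$ into its restrictions to consecutive time intervals of length $1/\eps$. The solution generated by one piece is controlled by \eqref{eq:energy} during its interval and by Theorem~\ref{theo:hypo} afterwards, and $e^{2\lambda/\eps}\le e^{2\theta}$.

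Since $f=f_1-\lla f_1\rra\MM+\hat f$ and $\|\rho[\hat f_t]\|_{L^2(\Omega)}\lesssim\|\hat f_t\|_\HH$, we conclude that $I_2\lesssim\eps^{-2}I_0$.

\step{2}{The bound on $I_\infty$}
The function $f$ also solves \eqref{eq:high} with source $K^<f+g$. By \eqref{eq:max} and Proposition~\ref{prop:average}, for $\eps<\eps_\delta$,
\[
I_\infty\le C\big(I_0+\|e^{\lambda t}Kf\|_{L^\infty(\UU_T)}\big)\le CI_0+C\delta I_\infty+CC_\delta\big(I_0+\eps^{-3/2}I_2\big).
\]
Take $\delta=1/(2C)$. As $I_\infty$ is finite, Step~1 gives $I_\infty\lesssim\eps^{-7/2}I_0$. It remains to let $T\to\infty$. \qed

\subsection{Existence and decay}
Choose $c_0\in(0,1)$ with $4C_2(1+C_\QQ)c_0\le1$. Let $\eps<\eps_2$ and $\eta=c_0\eps^{7/2}$. On the complete metric space
\[
\{\phi:\ \|e^{\lambda t}\phi\|_{L^\infty_\omega(\UU)}\le\eta\},
\]
let $\Psi(\phi)$ be the solution of \eqref{eq:lin} with initial value $f_0$ and source $\QQ(\phi,\phi)$. This source has zero mass. Since $\QQ(\phi_1,\phi_1)-\QQ(\phi_2,\phi_2)=\QQ(\phi_1+\phi_2,\phi_1-\phi_2)$, Proposition~\ref{prop:decay} and (K3) give
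\begin{gather*}
\|e^{\lambda t}\Psi(\phi)\|_\omega\le C_2\eps^{-7/2}(1+C_\QQ)\eta^2\le\eta,\\
\|e^{\lambda t}(\Psi(\phi_1)-\Psi(\phi_2))\|_\omega\le2C_2C_\QQ c_0\|e^{\lambda t}(\phi_1-\phi_2)\|_\omega\le\tfrac12\|e^{\lambda t}(\phi_1-\phi_2)\|_\omega .
\end{gather*}
The fixed point $f$ of $\Psi$ solves the nonlinear problem. By (F2), $\|f_t\|_\omega\le\eta e^{-\theta\eps^2t}$ for every $t\ge0$.

\subsection{Uniqueness}
The contraction gives uniqueness only among small solutions. To remove this restriction, we show that any other solution is small for a short time in a weaker norm. Fix $\omega':=\la v\ra^{q'}$ with $q'>6$ and $\omega'/\omega\to0$ at infinity. Choose $\eps_0\le\min(\eps_2,1/2)$ so that Theorem~\ref{theo:wp} also applies to $\omega'$, and let $K^<$ and $K^>$ now refer to this weight.

Let $\bar f\in L^\infty_\omega(\UU)$ be any solution with initial value $f_0$. Then $d:=\bar f-f$ solves \eqref{eq:high} with zero initial value and source
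\[
g:=K^<d+\QQ(2f+d,d).
\]
We apply \eqref{eq:max} on $\UU_T$ with $-1/T$ in place of $\lambda$, which gives $\|d\|_{\omega'}\lesssim\|g/(\nu+T^{-1})\|_{\omega'}$. We estimate the right-hand side in two ways.

First, (K1) and (K3) for the weight $\omega$ give $|g|\le C_{\bar f}\,\nu h$, where $C_{\bar f}$ depends only on $\|\bar f\|_{L^\infty_\omega(\UU)}$. Hence
\[
\|d\|_{\omega'}\lesssim C_{\bar f}\,\sup_v\frac{\nu}{\nu+T^{-1}}\,\frac{\omega'}{\omega}\longrightarrow0\qquad\text{as }T\to0 .
\]
Second, the same estimates for the weight $\omega'$ give
\[
\|d\|_{\omega'}\le C_3\big(T+\eta+\|d\|_{\omega'}\big)\|d\|_{\omega'},
\]
with $C_3$ independent of $\bar f$. We may assume that $c_0$ was chosen with $C_3c_0\le1/2$. The two bounds then force $d=0$ on $\UU_T$, for some $T>0$ that depends on $\bar f$ only through $C_{\bar f}$. Repeating the argument on $(T,2T)$, $(2T,3T),\dots$ gives $\bar f=f$.

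This proves Theorem~\ref{theo:rescaled}, and with it Theorem~\ref{theo:main}. \qed

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024), 1953--2010.

\bibitem{AG} C.~Amrouche and V.~Girault, \emph{Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension}, Czechoslovak Math. J. \textbf{44} (1994), 109--140.

\bibitem{BM} C.~Baranger and C.~Mouhot, \emph{Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials}, Rev. Mat. Iberoamericana \textbf{21} (2005), 819--841.

\bibitem{BP} R.~Beals and V.~Protopopescu, \emph{Abstract time-dependent transport equations}, J. Math. Anal. Appl. \textbf{121} (1987), 370--405.

\bibitem{BCMT} A.~Bernou, K.~Carrapatoso, S.~Mischler and I.~Tristani, \emph{Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 287--338.

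\bibitem{BS} W.~Borchers and H.~Sohr, \emph{On the equations $\operatorname{rot}v=g$ and $\operatorname{div}u=f$ with zero boundary conditions}, Hokkaido Math. J. \textbf{19} (1990), 67--87.

\bibitem{Bri} M.~Briant, \emph{Perturbative theory for the Boltzmann equation in bounded domains with different boundary conditions}, Kinet. Relat. Models \textbf{10} (2017), 329--371.

\bibitem{BG} M.~Briant and Y.~Guo, \emph{Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions}, J. Differential Equations \textbf{261} (2016), 7000--7079.

\bibitem{Car} T.~Carleman, \emph{Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann}, Acta Math. \textbf{60} (1933), 91--146.

\bibitem{CDHMMS} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler, C.~Mouhot and C.~Schmeiser, \emph{Special macroscopic modes and hypocoercivity}, arXiv:2105.04855.

\bibitem{CGMM} K.~Carrapatoso, P.~Gabriel, R.~Medina and S.~Mischler, \emph{Constructive Krein--Rutman result for kinetic Fokker--Planck equations in a domain}, arXiv:2407.10530.

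\bibitem{CM} K.~Carrapatoso and S.~Mischler, \emph{The kinetic Fokker--Planck equation in a domain: ultracontractivity, hypocoercivity and long-time asymptotic behavior}, arXiv:2406.10112.

\bibitem{CIP} C.~Cercignani, R.~Illner and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{Des} L.~Desvillettes, \emph{Convergence to equilibrium in large time for Boltzmann and B.G.K. equations}, Arch. Rational Mech. Anal. \textbf{110} (1990), 73--91.

\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, \emph{Quantitative geometric control in linear kinetic theory}, arXiv:2209.09340.

\bibitem{DL} G.~Duvaut and J.-L.~Lions, \emph{Inequalities in Mechanics and Physics}, Springer, 1976.

\bibitem{EGKM} R.~Esposito, Y.~Guo, C.~Kim and R.~Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. \textbf{323} (2013), 177--239.

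\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

\bibitem{Guo03} Y.~Guo, \emph{The Vlasov--Maxwell--Boltzmann system near Maxwellians}, Invent. Math. \textbf{153} (2003), 593--630.

\bibitem{Guo10} Y.~Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.

\bibitem{GJZ} Y.~Guo, J.~Jung and F.~Zhou, \emph{Strong diffusive limit of the Boltzmann equation with Maxwell boundary condition}, arXiv:1809.06763.

\bibitem{KL1} C.~Kim and D.~Lee, \emph{The Boltzmann equation with specular boundary condition in convex domains}, Comm. Pure Appl. Math. \textbf{71} (2018), 411--504.

\bibitem{KL2} C.~Kim and D.~Lee, \emph{Decay of the Boltzmann equation with the specular boundary condition in non-convex cylindrical domains}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 49--123.

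\bibitem{Med25} R.~Medina, \emph{The Boltzmann equation on smooth and cylindrical domains with Maxwell boundary conditions}, arXiv:2510.13260.

\bibitem{Med26} R.~Medina, \emph{The Boltzmann equation with non-isothermal Maxwell boundary conditions}, arXiv:2604.13572.

\bibitem{Mis} S.~Mischler, \emph{On the trace problem for solutions of the Vlasov equation}, Comm. Partial Differential Equations \textbf{25} (2000), 1415--1443.

\end{thebibliography}

\end{document}
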